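\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,xcolor,tikz,float}
\usepackage[hidelinks]{hyperref}
\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\tO}{\widetilde O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\contract}[2]{\small\noindent\textbf{Input.} #1\par
  \noindent\textbf{Output.} #2\par}
\setlist{itemsep=2pt,topsep=4pt}
\title{Square-Root Depth Edge Coloring by Isolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a deterministic PRAM with $O(n^3\Delta)$
processors can color the edges of an $n$-vertex graph of maximum degree
$\Delta$ with $\Delta+1$ colors in $\tO(\min\{\Delta,\sqrt n\})$ depth. The
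theorem is due to Giliberti, Hajiaghayi, and Yun~[arXiv~'26]. Their proof uses
a parallel discrepancy routine, a small-bias sample space, and an analysis of
randomly rerouted alternating paths. Ours needs none of these.

We keep their recursion and change how the deleted vertices are chosen and
restored. An alternating path that blocks an uncolored edge is cut whenever
exactly one of the fan cycles along it is rotated. A universal hash function
isolates such a cycle for many paths at once, and the same elementary hashing
lemma handles the other selection problems in the algorithm.
\end{abstract}

\section{Introduction}
An edge coloring is proper if edges with a common endpoint have different
colors. A vertex of maximum degree $\Delta$ forces $\Delta$ colors, and by
Vizing's theorem~\cite{Viz} one more is enough for every simple graph. This
paper concerns the parallel time needed to construct such a coloring.

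The sequential problem is close to settled. For graphs with $n$ vertices and
$m$ edges, the $\tO(m\sqrt n)$ bound\footnote{The notation $\tO$ hides factors
polylogarithmic in $n$.} of Arjomandi~\cite{Arj} and Gabow et
al.~\cite{GNKLT} stood for about forty years. Assadi et al.\ have since
reached near-linear time with randomization~\cite{ABB1} and $m^{1+o(1)}$ time
without it~\cite{ABB2}.

Less is known in parallel. Bipartite graphs can be colored in polylogarithmic
depth, as Lev, Pippenger, and Valiant showed~\cite{LPV}. For general graphs,
the $\tO(\Delta^7)$ depth of Karloff and Shmoys~\cite{KS} was lowered to
$\tO(\Delta^{4.5})$ by Liang, Shen, and Hu~\cite{LSH} (see the correction
in~\cite{EK}) and to $\tO(\Delta^4)$ by Elkin and Khuzman~\cite{EK}. Fineman
and Mohammadi~\cite{FM} reached $\tO(\Delta^3)$, or $\tO(\Delta^2)$ with
randomization. Giliberti, Hajiaghayi, and Yun~\cite{GHY} then proved the first
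bound that is sublinear in $n$ for every $\Delta$.

\subsection{Contribution}
We give a simpler proof of their theorem, with the same model and bounds.

\begin{theorem}[Giliberti, Hajiaghayi, and Yun~\cite{GHY}]\label{thm:main}
The edges of a simple graph with $n$ vertices and maximum degree $\Delta$ can
be properly colored with $\Delta+1$ colors by a deterministic uniform CREW
PRAM algorithm with depth $\tO(\min\{\Delta,\sqrt n\})$ and $O(n^3\Delta)$
processors.
\end{theorem}

The main new observation is Lemma~\ref{lem:cut}, which reduces the choice of
simultaneous fan rotations to hitting a set exactly once. The only
derandomization tool is Lemma~\ref{lem:select}, whose proof is one collision
bound and Markov's inequality. We assume no result from~\cite{GHY}. Apart from
Bertrand's postulate, we quote only standard PRAM primitives.

\section{Technical overview}\label{sec:overview}
The algorithm deletes a set $S$ of $\tO(n/\Delta)$ vertices. This lowers the
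maximum degree enough that the two halves of an Euler split can be colored
recursively on disjoint palettes. The edges at $S$ are then colored in phases
of polylogarithmic depth, each of which uses a batch of compatible fans. We
explain how a batch is used (Section~\ref{sec:ov-cut}) and how it is found
(Section~\ref{sec:ov-batch}), and then say which ideas come from earlier work
(Section~\ref{sec:ov-prior}).

\subsection{Cutting a blocking path}\label{sec:ov-cut}
Let $sy$ be uncolored, with $s$ missing a color $a$ and $y$ missing a color
$b$. Exchanging $a$ and $b$ on the alternating path $P$ from $y$ frees $a$ for
$sy$, unless $P$ ends at $s$. In the hard case of Vizing's fan argument, the
edge of $P$ at $s$ belongs to a \emph{cycle} of edges at $s$, each of which
can take the color of the next. Rotating this cycle unblocks $sy$. In
parallel, however, $P$ also meets the cycles of other uncolored edges.
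Rotating several of them reroutes $P$, and the new path may again join $s$ to
$y$.

We do not insist that an edge use its own cycle. Rotating \emph{any} cycle
with an edge on $P$ cuts off an end of $P$, provided that no other cycle with
an edge on $P$ is rotated (Figure~\ref{fig:cut}). If $P$ meets about $k$
cycles, we hash the cycles into $O(k)$ buckets and rotate one bucket, which
succeeds with constant probability. A single value of $k$ serves an
$\Omega(1/\log n)$ fraction of the blocked edges. The condition for success
refers only to the original path, so we never analyze a rerouted one.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.95cm,y=1cm,font=\small,
  dot/.style={circle,draw,fill=white,inner sep=1.5pt},
  ea/.style={line width=1.4pt,red!75!black},
  eb/.style={line width=1.4pt,blue!70!black},
  ec/.style={line width=1.4pt,green!50!black}]
\foreach \off/\sty/\lab in {0/eb/{$b$},8/ec/{$\mu(x)$}} {
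  \begin{scope}[shift={(\off,0)}]
    \draw[eb] (0,0)--node[above]{$b$}(1,0);
    \draw[ea] (1,0)--node[above]{$a$}(2,0);
    \draw[\sty] (2,0)--node[above]{\lab}(3,0);
    \draw[ea] (3,0)--node[above]{$a$}(4,0);
    \draw[eb] (4,0)--node[above]{$b$}(5,0);
    \draw[ea] (5,0)--node[above]{$a$}(6,0);
    \draw[dashed,gray] (0,0) to[bend right=35] (6,0);
    \foreach \i in {0,...,6} {\node[dot] at (\i,0) {};}
    \node[above=3pt] at (0,0) {$s$};
    \node[below=3pt] at (2,0) {$t$};
    \node[below=3pt] at (3,0) {$x$};
    \node[above=3pt] at (6,0) {$y$};
  \end{scope}
}
\draw[->,thick] (6.55,0)--(7.45,0);
\end{tikzpicture}
\caption{Rotating a cycle at $t$ gives $tx$ a third color. The segment from
$x$ to $y$ becomes a whole $(a,b)$-component, whatever happens on the other
side of $t$.}
\label{fig:cut}
\end{figure}

\subsection{Finding compatible fans}\label{sec:ov-batch}
\paragraph{One center.}
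A vertex with $d$ uncolored edges has $\Omega(d)$ fans with disjoint leaves,
and it misses more than $d$ colors. After a few rounds of exchanges, each
color $b$ is wanted by only a constant number of these fans. A constant
fraction of them can then be given disjoint pairs $\{a,b\}$. Always working at
the vertex of $S$ with the most uncolored edges takes $\tO(n/\Delta)$ phases.

\paragraph{Several centers.}
For small $\Delta$ we use many vertices in a phase, with one fan at each. We
build $S$ from $O(\log n)$ layers, within which a fan overlaps $O(\Delta)$
others. Sampling color pairs at a rate of order $1/\Delta$ makes the pairs
disjoint. It also separates overlapping fans, unless they want the same pair,
and preliminary exchanges make that rare. This takes $\tO(\Delta)$ phases.

\subsection{Comparison with prior work}\label{sec:ov-prior}
\paragraph{What we keep.}
The recursion, the two modes of restoration, and the idea of rotating before
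tracing paths are from~\cite{GHY}. So are our three gadgets, which correspond
to their exits, two-blank choices, and nested fans, and the pairing by parity
that finds them. Bhattacharya et al.~\cite{BCCSZ} had earlier concentrated the
uncolored edges on sampled stars. Our forks become the u-fans
of~\cite{GNKLT,ABB1} once rotated, and cycle rotations appear in the work of
Bonamy et al.~\cite{BDKLN}. Spreading the colors missing at the centers before
sampling color pairs is due to Fineman and Mohammadi~\cite{FM}. Evening out
the missing colors around one vertex goes back to Ehrenfeucht, Faber, and
Kierstead~\cite{EFK}. We use the hash functions of Fredman, Koml\'os, and
Szemer\'edi~\cite{FKS}, enumerate a small sample space as in Luby~\cite{Lub},
and guess a scale for isolation as in Valiant and Vazirani~\cite{VV}.

\paragraph{What we replace.}
Table~\ref{tab:compare} lists the differences. The analysis in~\cite{GHY}
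already uses the fact that a walk stops at a leaf whose edge has been
recolored. It applies this to a path that depends on random bits, and must
bound how many bits the path reads. We apply it once, to a fixed path. As a
result we complete an $\Omega(1/\log n)$ fraction of a batch where they
complete a constant fraction, which does not affect the theorem.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\hline
Task & In~\cite{GHY} & Here\\
\hline
Deleting vertices & discrepancy, independent classes & hashing\\
Spreading at leaves & discrepancy & greedy splitting, one center only\\
Spreading at centers & discrepancy & hashing\\
Choosing color pairs & algebraic matchings, thinning & hashing\\
Choosing rotations & two-sided exposure, small bias & Lemma~\ref{lem:cut} and hashing\\
Filling edges & counting on odd cycles & hashing\\
\hline
\end{tabular}
\caption{The two proofs. Each use of hashing is a call to
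Lemma~\ref{lem:select}.}
\label{tab:compare}
\end{table}

\section{Preliminaries}\label{sec:prelim}
All graphs are simple and have vertex set $[n]$, and
$L=\lceil\log_2(n+1)\rceil$. We obtain $H-S$ from $H$ by removing the edges
incident with $S$. A recursive call works on a graph $H$ and a palette $\Z_q$
with $\Delta(H)<q\le n$. We write $N(v)$ and $N[v]$ for the open and closed
neighborhoods in $H$.

Partial colorings are always proper. An uncolored edge is a \emph{blank}, and
$d(v)$ counts the blanks at $v$. A vertex \emph{misses} the colors that appear
on none of its edges, so $v$ misses at least $d(v)+1$ colors. For $a\ne b$, an
\emph{$(a,b)$-component} is a component of the spanning subgraph formed by the
edges of these two colors. It is a cycle or a path, possibly a single vertex.
Hence
\begin{equation}\label{eq:ends}
\text{an $(a,b)$-component has at most two vertices that miss $a$ or $b$.}
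\end{equation}
An \emph{exchange} swaps $a$ and $b$ on one component. It keeps the coloring
proper and the blanks in place. Exchanges on distinct components can be made
simultaneously if their color pairs are equal or disjoint.

A \emph{token} is a vertex together with a color that it misses. An exchange
also swaps $a$ and $b$ on the tokens in its component. Tokens therefore remain
valid, and tokens at one vertex remain distinct.

\paragraph{Fans and gadgets.}
Fix a vertex $s$, the \emph{center}. Each $x\in N(s)$ is a \emph{leaf} with
\emph{spoke} $sx$, and has one token whose color $\mu(x)$ is its \emph{mark}.
The \emph{pointer graph} on $N(s)$ has an arc $x\to y$ when $sy$ has color
$\mu(x)$. Out-degrees are at most one. A leaf with a blank spoke is a
\emph{source} and has in-degree zero.

A \emph{fan} is a directed path $x_0\to\dots\to x_h$ with $h\ge0$ that starts
at a source. Its \emph{tip} is $x_h$. To \emph{rotate} it, give $sx_i$ the
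color $\mu(x_i)$ for $i<h$ and make $sx_h$ blank. To rotate a directed cycle,
give $sx$ the color $\mu(x)$ for every $x$ on it. Both operations only permute
the colors and blanks on the spokes involved, and both preserve properness. A
\emph{gadget} with mark $b$ is one of the following.
\begin{itemize}
\item An \emph{exit} is a fan whose tip has mark $b$, where $s$ misses $b$.
\item A \emph{fork} is two disjoint fans whose tips both have mark $b$.
\item A \emph{lasso} is a fan and a directed cycle disjoint from it, where the
tip has mark $b$ and points to a vertex of the cycle.
\end{itemize}
The vertices of a gadget are its center and the leaves on its fans and cycle.
A \emph{batch} is a set of gadgets, each assigned a color $a\ne b$ that its
center misses. Any two gadgets in a batch must either be vertex-disjoint with
equal or disjoint pairs $\{a,b\}$, or share only their center and have
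disjoint pairs.

\paragraph{Parallel operations.}
A procedure is \emph{fast} if it runs deterministically on a uniform CREW PRAM
with $O(L)$-bit words in $L^{O(1)}$ depth with $O(n^3q)$ processors. Extra
factors of $L$ in the processor count can be moved into the depth. Sorting and
prefix sums on $t=n^{O(1)}$ words take $L^{O(1)}$ depth with $O(t)$
processors. Transitive closure on $v\le n$ vertices takes $L^{O(1)}$ depth
with $O(v^3)$ processors~\cite{JaJa}. In particular, finding the components of
up to $q$ color pairs is fast. Euler tours of the components of an even-degree
graph, with prescribed starting vertices, can be found in $L^{O(1)}$ depth
with a linear number of processors~\cite{AV}. That algorithm uses concurrent
writes, which we simulate by sorting. Arbitrary choices go to the least
identifier.

\paragraph{Granting many requests at once.}
A \emph{request} on a finite set $U$ has a \emph{target} $x\in U$, a
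nonnegative \emph{penalty} for each other element of $U$, and a nonnegative
weight. A set $R\subseteq U$ \emph{grants} it if $x\in R$ and the penalties of
the other elements of $R$ sum to less than one. To \emph{forbid} an element is
to give it penalty one. Unless stated otherwise, penalties are zero and
weights are one. In each application these numbers are polynomially bounded
and have a common denominator of at most $q$.

\begin{lemma}[Selection]\label{lem:select}
Let $K\ge1$ be an integer, and suppose that the penalties of each request sum
to at most $K$. Then some $R\subseteq U$ with $|R|\le|U|/K+1$ grants at least
a $1/(8K)$ fraction of the requests by weight. Finding $R$ is fast if
$|U|=O(n)$ and the requests and their nonzero penalties number $O(n^2q)$.
\end{lemma}

We call the elements of $R$ \emph{selected}. The proof is in
Section~\ref{sec:select}.

\section{The recursive algorithm}\label{sec:recursion}
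Let $w(s,t)=|N[s]\cap N[t]|$. A \emph{layer} is a vertex set $I$ such that
\begin{equation}\label{eq:layer}
 |I|\le 2n/q
 \qquad\text{and}\qquad
 \sum_{t\in I\setminus\{s\}}w(s,t)\le q\quad\text{for every }s\in I.
\end{equation}
It need not be independent. The recursion relies on
Algorithm~\ref{alg:restore}, which completes a coloring whose blanks are
covered by $O(L)$ layers.

\subsection{Algorithm}
\begin{algorithm}[H]
\caption{Coloring by deletion and splitting}\label{alg:color}
\contract{A graph $H$ and a palette of $q>\Delta(H)$ colors.}
{A proper coloring of all edges of $H$ from this palette.}
\begin{enumerate}
\item If $H$ has no edges, return.
\item Delete layers until the maximum degree is at most $D=\max\{q-4,0\}$. Let
$S$ be their union.
\item Split the edges of $H-S$ into two parts. Color them recursively and in
parallel, on disjoint palettes of $\lfloor q/2\rfloor$ colors each.
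\item Return the edges at $S$ as blanks and run Algorithm~\ref{alg:restore}.
\end{enumerate}
\end{algorithm}

\paragraph{Finding a layer.}
Let $H'$ be what remains of $H$, and let $X$ be the set of its vertices of
degree greater than $D$. For each $x\in X$ and each $H'$-neighbor $s$ of $x$,
make a request on $[n]$ with target $s$. The penalty of $t\ne s$ is
$w(s,t)/q$, plus one if $t$ is also an $H'$-neighbor of $x$. Apply
Lemma~\ref{lem:select} with $K=2q$. The next layer consists of the targets of
the granted requests.

\paragraph{Splitting the edges.}
Join a new vertex to all vertices of odd degree in $H-S$. Take an Euler tour
of each component, starting from the new vertex in the component that contains
it. Put the edges of each tour alternately into the two parts, and drop the
added edges.

\subsection{Analysis}
\begin{lemma}\label{lem:layers}
Step 2 is fast and produces $O(L)$ sets, each of which is a layer.
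\end{lemma}
\begin{proof}
Since $\sum_t w(s,t)=\sum_{x\in N[s]}|N[x]|\le q^2$, the penalties of a
request sum to at most $2q$. There are at most $nq$ requests with at most $n$
penalties each, so the selection is fast. The size bound in
Lemma~\ref{lem:select} and the penalties $w(s,t)/q$ give~\eqref{eq:layer}.

Each $x\in X$ makes at least $D+1\ge q/4$ requests, so at least $|X|/64$ are
granted. The added penalty allows at most one granted request per $x$.
Deleting the layer thus lowers the degrees of at least $|X|/64$ vertices of
$X$. The total excess $\sum_{x\in X}(\deg_{H'}x-D)$ is at most $3|X|$, so it
shrinks by a constant factor. It starts at no more than $3n$ and reaches zero
after $O(L)$ layers.
\end{proof}

\begin{proposition}\label{prop:recursion}
Algorithm~\ref{alg:color} is correct and runs in $\tO(\min\{q,\sqrt n\})$
depth with $O(n^3q)$ processors.
\end{proposition}
\begin{proof}
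If $q\le4$, then $H-S$ has no edges. Otherwise consider a vertex $v$ of $H-S$.
Each passage of a tour through $v$ puts one edge in each part. If $v$ starts a
tour, its degree is even and its first and last edges may fall in the same
part. Either way, $v$ has at most $D/2+1=q/2-1$ edges in each part. Both parts
therefore have maximum degree less than $\lfloor q/2\rfloor$, and induction
colors $H-S$. Lemmas~\ref{lem:layers} and~\ref{lem:restore} complete the
coloring.

Outside its recursive calls, a call has depth $\tO(\min\{q,n/q\})$ by the same
lemmas, and $\min\{q,n/q\}\le\min\{q,\sqrt n\}$. There are at most $L$ levels.
We attach $O(n^3)$ processors to each color. Simultaneous calls have disjoint
palettes and so use disjoint processors.
\end{proof}

Theorem~\ref{thm:main} is the case $q=\Delta+1$.

\section{Restoring the deleted vertices}\label{sec:restore}
Each phase builds one batch and passes it to Algorithm~\ref{alg:batch}, which
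fills an $\Omega(1/L)$ fraction as many blanks as the batch has gadgets. The
batches are built with three fast routines from Section~\ref{sec:fans}. One
finds at least $d(s)/3$ gadgets with disjoint leaves at a center $s$, and the
other two spread tokens over the palette.

\subsection{Algorithm}
For a layer $I$, write $d(I)=\sum_{s\in I}d(s)$.

\begin{algorithm}[H]
\caption{Restoration in phases}\label{alg:restore}
\contract{A partial coloring of $H$ and $O(L)$ layers whose union $S$ meets
every blank.}{A proper coloring of all edges of $H$ from the same palette.}
\smallskip\noindent While there is a blank:
\begin{enumerate}
\item If $q^2>n$, build a batch at the vertex $s\in S$ with the largest
$d(s)$. Otherwise build a batch in the layer $I$ with the largest $d(I)$.
\item Run Algorithm~\ref{alg:batch} on the batch.
\end{enumerate}
\end{algorithm}

\paragraph{A batch at one center.}
By Lemma~\ref{lem:marks}, arrange that no color is the mark of more than two
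neighbors of $s$. Find gadgets at $s$ by Lemma~\ref{lem:gadgets}, and keep
$\lceil d(s)/6\rceil$ of them with distinct marks. Assign them distinct colors
that $s$ misses, avoiding all the kept marks.

\paragraph{A batch in a layer.}
Choose an integer $\delta\ge1$ to maximize $\delta|A|$, where
$A=\{s\in I:d(s)\ge\delta\}$, and put $r=\lceil\delta/3\rceil$.
\begin{enumerate}[label=(\roman*)]
\item Place $r+1$ distinct tokens at each $s\in A$. Give a pair of tokens at
$s$ and $t$ weight $\min\{1,w(s,t)/r\}$ if $s\ne t$, and weight one if $s=t$.
Spread the tokens by Lemma~\ref{lem:tokens}.
\item In the new coloring, mark a missing color at every vertex. At each
$s\in A$, find gadgets $g_{s,1},\dots,g_{s,r}$ with disjoint leaves. For an
index $i$, two different tokens at $s$ and $t$ \emph{clash} if $g_{s,i}$ and
$g_{t,i}$ share a vertex, as they do when $s=t$. A clash \emph{costs} one if
the tokens have the same color, and $1/q$ otherwise. Fix the index $i$ of
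least total cost. A token of color $a$ at $s$ has \emph{type} $(a,b)$, an
ordered pair, where $b$ is the mark of $g_{s,i}$.
\item Discard the tokens with $a=b$ and those whose clashes cost more than
$128$ in total. Each remaining token requests itself, with the costs of its
clashes with remaining tokens as penalties. Apply Lemma~\ref{lem:select} with
$K=128$, and call the tokens with granted requests \emph{survivors}.
\item Let $U$ be the set of types of survivors. Each survivor requests its own
type. It forbids all other types that share a color with its own, and the
types of the survivors it clashes with. Apply Lemma~\ref{lem:select} with
$K=5q$. For each granted token, of color $a$ at $s$, put $g_{s,i}$ in the
batch and assign it $a$.
\end{enumerate}

\subsection{Analysis}
\begin{lemma}[One center]\label{lem:one}
The first construction is fast and gives a batch of at least $d(s)/6$ gadgets.
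\end{lemma}
\begin{proof}
There are at least $d(s)/3$ gadgets, and at most two have any given mark. So
we can keep $k=\lceil d(s)/6\rceil$ with distinct marks. The center misses at
least $d(s)+1\ge2k$ colors, of which at least $k$ are not kept marks. The
resulting pairs are disjoint.
\end{proof}

\begin{lemma}[Several centers]\label{lem:several}
The second construction is fast and gives a batch of $\Omega(d(I)/(qL))$
gadgets.
\end{lemma}
\begin{proof}
Each $s\in A$ misses at least $r+1$ colors and has at least $r$ gadgets. Let
$T=(r+1)|A|$ be the number of tokens. Since $r+1\le q$, we have $T\le2n$
by~\eqref{eq:layer}. For every $j\ge1$, at most $\delta|A|/j$ vertices of $I$
have $j$ or more blanks. Summing over $j<q$ gives $d(I)=O(L\delta|A|)=O(LT)$.
It remains to obtain a batch of size $\Omega(T/q)$.

By~\eqref{eq:layer}, the pairs containing a given token have total weight at
most $r+(r+1)q/r\le3q$. The total weight is thus $W\le3qT/2$. After step~(i),
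the pairs of equal color have weight at most $9W/q+T$.

Let $s\ne t$. A vertex shared by $g_{s,i}$ and $g_{t,i}$ lies in
$N[s]\cap N[t]$ and is a leaf of at least one of them. Gadgets at one center
have disjoint leaves, so each such vertex is shared for at most one $i$. For a
uniform $i$, the probability that two tokens clash is therefore at most their
weight. The best index has total cost at most $(9W/q+T)+W/q\le16T$.

Step~(iii) discards at most $|A|\le T/2$ tokens with $a=b$ and at most
$32T/128=T/4$ costly ones. Hence there are $\Omega(T)$ survivors. A survivor
clashes with fewer than $q$ survivors, and with none of its own color. In
step~(iv) it consequently does not forbid its own type, and it forbids at most
$4q+q$ others. So $\Omega(T/q)$ requests are granted. The granted tokens do
not clash, and their types are equal or have no common color. Their gadgets
form a batch.

Both selections involve at most $2n$ elements and $O(n^2)$ penalties.
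Computing $w$ and trying all $r$ indices takes $O(n^3q)$ processors.
\end{proof}

\begin{lemma}[Restoration]\label{lem:restore}
Algorithm~\ref{alg:restore} completes the coloring in $O(L^4\min\{q,n/q\})$
fast phases.
\end{lemma}
\begin{proof}
Blanks move only between spokes of a center in $S$, so $S$ always meets every
blank. Suppose that $d>0$ blanks remain. If $q^2>n$, then
$d(s)\ge d/|S|=\Omega(dq/(nL))$. Otherwise $d(I)=\Omega(d/L)$. By
Lemmas~\ref{lem:one}, \ref{lem:several}, and~\ref{lem:batch}, the phase fills
$\Omega(d/(L^3\min\{q,n/q\}))$ blanks, and in particular at least one.
Initially $d\le n^2$, which gives the bound.
\end{proof}

\section{Finding gadgets and spreading tokens}\label{sec:fans}
This section supplies the three routines used to build batches. The first
leaves the coloring unchanged, and the other two change it only by exchanges.

\subsection{Algorithm}
\paragraph{Finding gadgets.}
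Each weak component of a pointer graph is an in-tree or has exactly one
directed cycle. If it has exactly one source, follow the arcs from that
source. The walk either stops, giving an exit, or enters the cycle, giving a
lasso. If it has several sources, remove one arc of the cycle, if there is
one, to obtain an in-tree. Call a vertex \emph{odd} if its subtree has an odd
number of sources. At each vertex, pair off the odd children, leaving at most
one unpaired. Keep only the arcs that leave unpaired odd children. For each
pair of children, output the two maximal paths of kept arcs that end at them.

\paragraph{Spreading marks at one center.}
Give each neighbor of $s$ a mark, and let the \emph{load} of a color be the
number of neighbors marked with it. In one round, pair each color $b$ of load
$\ell\ge3$ with its own color $a$ of load zero. List the $(a,b)$-components
that contain neighbors marked $b$. Exchange on the shortest prefix of this
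list that contains at least $\ell/3$ of those neighbors. Repeat until all
loads are at most two.

\paragraph{Spreading weighted tokens.}
We are given $T=O(n)$ distinct tokens. Each pair of them has a weight in
$[0,1]$, and the total weight is $W$. A pair \emph{collides} if its tokens
have the same color. For $c\in\Z_q$, a pair is \emph{exposed} if its colors
sum to $c$. In one round, choose $c$ so that the exposed pairs have weight at
most $W/q$. This is possible because each pair is exposed for exactly one $c$.

Let $U$ be the set of $(a,c-a)$-components, over all $a\ne c-a$, that contain
a token of color $a$ or $c-a$. Consider each colliding pair that is not
exposed, say of color $a$. If its tokens lie in different
$(a,c-a)$-components, request the first component and forbid the second, using
the weight of the pair. Apply Lemma~\ref{lem:select} with $K=1$ and exchange
on the selected components. Run $O(L)$ rounds.

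\subsection{Analysis}
\begin{lemma}[Gadgets]\label{lem:gadgets}
The first routine finds at least $d(s)/3$ gadgets with disjoint leaves at $s$.
It is fast even when run at all centers at once.
\end{lemma}
\begin{proof}
A component with one source gives one gadget. Consider a component with
$j\ge2$ sources. Sources have no children, so a vertex is odd exactly when it
is a source or has an unpaired odd child. The kept arcs thus partition the odd
vertices into $j$ fans. All end at paired children, except at most one that
ends at the root. Paired children point to the same leaf and so have the same
mark. We obtain $\lfloor j/2\rfloor\ge j/3$ disjoint forks. Cycles, subtrees,
and fans can be read from transitive closures, using $O(q^3)$ processors per
center.
\end{proof}

\begin{lemma}[Marks]\label{lem:marks}
The second routine is fast and leaves every color as the mark of at most two
neighbors of $s$.
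\end{lemma}
\begin{proof}
The $q$ loads sum to less than $q$, so there are more colors of load zero than
of load at least three. By~\eqref{eq:ends}, a component contains at most two
neighbors marked $b$. After the exchanges, $b$ has load at most $2\ell/3$ and
$a$ has load at most $\lceil\ell/3\rceil+1\le3\ell/4$. Other loads do not
change. Hence $O(L)$ rounds suffice.
\end{proof}

\begin{lemma}[Tokens]\label{lem:tokens}
The third routine is fast and leaves the colliding pairs with total weight at
most $9W/q+T$.
\end{lemma}
\begin{proof}
Let $Y$ be the weight of the colliding pairs before a round.
By~\eqref{eq:ends}, each token shares its component with at most one other
token of its color. The requests therefore have weight at least $Y-W/q-T/2$.
Each granted request ends a collision, since exactly one of its two tokens
changes color. A token of color $a$ can change only to $c-a$, so every new
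collision is an exposed pair. The new weight is at most
\[
 Y-\frac18\Bigl(Y-\frac Wq-\frac T2\Bigr)+\frac Wq
 =\frac78\,Y+\frac18\Bigl(\frac{9W}q+\frac T2\Bigr).
\]
Initially $Y\le T^2$, so $O(L)$ rounds bring it down to $9W/q+T$. Each
selection has $|U|\le T$ and at most $T^2$ requests, with one penalty each.
\end{proof}

\section{Completing a batch}\label{sec:batch}
For a gadget $g$ in a batch, write $s$, $a$, and $b$ for its center, assigned
color, and mark. A tip of $g$ is \emph{free} if it lies outside the current
$(a,b)$-component of $s$. The gadget is \emph{open} if it has a free tip, and
\emph{blocked} otherwise. A \emph{cycle} now means the cycle of a lasso in the
batch.

\subsection{Algorithm}
\begin{algorithm}[H]
\caption{Rotating, isolating, and filling}\label{alg:batch}
\contract{A partial coloring and a nonempty batch $B$.}
{A partial coloring with at least $|B|/(256L)$ fewer blanks.}
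\begin{enumerate}
\item Rotate all fans of all gadgets.
\item If more than half of the gadgets are blocked:
\begin{enumerate}
\item For each blocked $g$, let $P_g$ be the $(a,b)$-component of its center
and $Z_g$ the set of cycles with a spoke on $P_g$. Choose the power of two $k$
for which the most blocked gadgets have $k\le|Z_g|<2k$.
\item For each of these gadgets $g$ and each $C\in Z_g$, request $C$ and
forbid the rest of $Z_g$. Apply Lemma~\ref{lem:select} to the set of cycles
with $K=2k$. Rotate the selected cycles.
\end{enumerate}
\item For each gadget that is now open, choose a free tip $y$. Request the
$(a,b)$-component of $y$ and forbid that of $s$. Apply Lemma~\ref{lem:select}
to these components with $K=1$, and exchange on the selected ones.
\item For each request granted in step 3, color $sy$ with $a$.
\end{enumerate}
\end{algorithm}

\subsection{Analysis}
In a batch, no leaf belongs to two gadgets and no leaf is a center. So only
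one edge at each leaf can be affected by a rotation, and the rotations at a
center permute disjoint sets of spokes. They can all be made together.
Throughout steps 1 and 2, each center misses its assigned colors, each tip
misses its mark, and each leaf of an unrotated cycle misses its mark. After
step 1 the spokes of all tips are blank.

An exit is open, because its center misses both $a$ and $b$ and is a component
by itself. A fork is open by~\eqref{eq:ends}, applied to its center and two
tips. A blocked gadget $g$ is therefore a lasso, and $P_g$ is a path from $s$
to its tip $y$. The first edge of $P_g$ has color $b$, so it is a spoke of the
cycle of $g$. Thus $Z_g$ is nonempty.

\begin{lemma}[Cutting a path]\label{lem:cut}
Let $g$ be blocked after step 1. If we rotate any set of cycles that contains
exactly one member of $Z_g$, then $g$ becomes open.
\end{lemma}
\begin{proof}
Let that member be $C$, with center $t$, and let $tx$ be a spoke of $C$ on
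$P_g$. Possibly $t=s$. The leaf $x$ is neither a center nor a tip, so it is an
interior vertex of $P_g$. Both $a$ and $b$ appear at $x$, and hence
$\mu(x)\notin\{a,b\}$.

Removing the edge $tx$ splits $P_g$ into two paths. Let $Q$ be the one
containing $x$. It avoids $t$, and its other end is $s$ or $y$. The only edges
of $P_g$ that change color are spokes of $C$, which are incident with $t$. So
$Q$ keeps its colors. After the rotations $tx$ has color $\mu(x)$, so $x$
misses $a$ or $b$. The other end of $Q$ still misses $a$ or $b$ as well. Thus
$Q$ is a whole $(a,b)$-component, and it contains exactly one of $s$ and $y$.
\end{proof}

\begin{lemma}[Completion]\label{lem:batch}
Algorithm~\ref{alg:batch} is fast, preserves properness, and fills at least
$|B|/(256L)$ blanks. It moves blanks only between spokes of a center of $B$.
\end{lemma}
\begin{proof}
At least $|B|/(32L)$ gadgets are open at the start of step 3. This is clear if
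step 2 is skipped. Otherwise, since $1\le|Z_g|\le n$, at least $|B|/(2L)$
gadgets have $k\le|Z_g|<2k$. They make at least $k|B|/(2L)$ requests, and a
$1/(16k)$ fraction is granted. Each gadget has at most one granted request,
and Lemma~\ref{lem:cut} opens every gadget that has one.

The exchanges in step 3 are compatible because the pairs are equal or
disjoint. At least an eighth of the requests are granted. For each of them,
$y$ now misses $a$ and $s$ still misses $a$. Two of the blanks $sy$ can meet
only at a common center, where their assigned colors differ. So step 4 is
proper.

The paths $P_g$ are distinct components of equal or disjoint color pairs, and
so they are edge-disjoint. An edge is a spoke of at most one cycle. Hence
$\sum_g|Z_g|\le nq$ and $\sum_g|Z_g|^2\le n^2q$, and the selection in step 2
is fast. The one in step 3 has at most $n$ requests on at most $2n$
components.
\end{proof}

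\section{Selecting by hashing}\label{sec:select}
It remains to prove Lemma~\ref{lem:select}. We may assume that $U$ is
nonempty.

\subsection{Algorithm}
Find a prime $p$ with $|U|\le p\le2|U|$ by trial division, and identify $U$
with a subset of $\{0,\dots,p-1\}$. For each $u\in\{1,\dots,p-1\}$, divide $U$
into $4K$ \emph{buckets} according to
\[
 h_u(x)=(ux\bmod p)\bmod 4K .
\]
Return the bucket, over all $u$, that grants the largest weight.

\subsection{Analysis}
\begin{proof}[Proof of Lemma~\ref{lem:select}]
Multiplication by $u$ permutes the residues, so a bucket has at most
$\lceil p/(4K)\rceil\le|U|/K+1$ elements. If $x\ne y$ and $h_u(x)=h_u(y)$,
then $(ux\bmod p)-(uy\bmod p)$ is a nonzero multiple of $4K$ strictly between
$-p$ and $p$. There are at most $(p-1)/(2K)$ such multiples. Each determines
$u(x-y)$ modulo $p$, and hence $u$. For uniform $u$, two given elements thus
share a bucket with probability at most $1/(2K)$.

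For any request, the expected sum of the penalties in the bucket of its target
is at most $1/2$. By Markov's inequality, this bucket grants the request with
probability at least $1/2$. So for some $u$ the $4K$ buckets together grant
half of the weight, and one of them grants a $1/(8K)$ fraction.

For each $u$ in parallel, we sum each request's penalties within the bucket of
its target and add up the granted weights by bucket. Sorting and prefix sums
do this with $O(n^2q)$ processors for each of the $O(n)$ values of $u$.
\end{proof}

\section*{AI use statement}
This paper and its proofs were written by Claude, an AI model developed by
Anthropic. They have not been refereed or formally verified.

\end{document}
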